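\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bRo}{\mathbb{R}_{\ge 0}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cCb}{\overline{\mathcal{C}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oo}{\mathcal{O}}

\begin{document}
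\title[The cone conjecture for surfaces over $\Fbar$]
{The cone conjecture for surfaces over the algebraic closure of a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective surface over $\Fbar$.
We prove that $\Aut(X)$ has a rational polyhedral fundamental domain on the
rational hull of the part of the nef cone where $K_X$ is non-positive.
It follows that the cone conjecture of Morrison, Kawamata and Totaro holds
in dimension two over $\Fbar$, for every $p$ and for pairs with arbitrary
singularities.
We also prove that the numerical classes of curves on $X$ with given
self-intersection and arithmetic genus form finitely many orbits under
$\Aut(X)$.
In this generality, all three statements fail over every other algebraically
closed field.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta\equiv 0$.
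The cone conjecture of Morrison~\cite{Mo}, Kawamata~\cite{Ka} and
Totaro~\cite{To} predicts that $\Aut(X,\Delta)$ acts on the effective nef cone
of $X$ with a rational polyhedral fundamental domain.

For complex surfaces, Sterk~\cite{St} proved the conjecture for K3 surfaces,
Namikawa~\cite{Nam} for Enriques surfaces, and Kawamata~\cite{Ka} for abelian
surfaces. Totaro~\cite{To} proved it for all klt pairs of dimension two.
In odd characteristic it was proved for K3 surfaces by
Lieblich--Maulik~\cite{LM} (see also Bright--Logan--van~Luijk~\cite{BLL}), and
for Enriques surfaces by Wang~\cite{Wa}.
For K3 surfaces and their quotients, the automorphisms are supplied by Torelli
theorems. We know of no earlier proof covering all klt surface pairs over a
field of positive characteristic.

Over $\bC$ the klt hypothesis cannot be dropped, as the blow-up of the plane
at nine very general points shows.
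For rational surfaces with an anticanonical cycle, Li~\cite{Li} proved the
statement for one distinguished member of each deformation type.
A generalised cone conjecture is studied for further rational surfaces by
Lazi\'c--Stenger--Xie~\cite{LSX}.

In this paper we prove the conjecture in dimension two over $\Fbar$.
It is a special case of a theorem which holds for every surface over this field
and needs no Calabi--Yau structure.

We first fix some terminology.
Let $X$ be a normal projective surface. A \emph{curve} on $X$ is always
integral. Let $N^1(X)$ be the space of $\bR$-Cartier divisors modulo numerical
equivalence, $\Nef(X)$ the nef cone, and $\Nef^e(X)$ the cone of nef classes of
effective $\bR$-divisors.
For a convex cone $M\subset N^1(X)$, let $M^+$ be the convex cone generated by
the rational points of $M$.
Suppose that a group acts linearly on $M$. A cone $\Pi\subset M$ is a
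\emph{fundamental domain} if its translates cover $M$, and if $\Pi$ and $g\Pi$
have disjoint interiors unless $g$ acts trivially on $M$.
Here interiors are taken in the span of $M$.
For smooth $X$, put
\[
\cN(X)=\{\xi\in\Nef(X)\mid K_X\cdot\xi\le 0\}.
\]

Our results are the following. They are proved in Section~\ref{proofs}.

\begin{Theorem}\label{cone}
Let $X$ be a smooth projective surface over $\Fbar$.
Then $\Aut(X)$ has a rational polyhedral fundamental domain on $\cN(X)^+$.
\end{Theorem}

Every normal surface over $\Fbar$ is $\bQ$-factorial, so the next statement
needs no assumption on singularities.

\begin{Theorem}\label{pairs}
Let $X$ be a normal projective surface over $\Fbar$.
\begin{itemize}
\item[(1)] If $-K_X$ is pseudo-effective, then $\Aut(X)$ has a rational
polyhedral fundamental domain on $\Nef(X)^+$.
\item[(2)] Let $\Delta$ be an effective $\bR$-divisor with
$K_X+\Delta\equiv 0$. Then $\Nef^e(X)=\Nef(X)^+$, and $\Aut(X,\Delta)$ has a
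rational polyhedral fundamental domain on this cone.
\end{itemize}
\end{Theorem}

For klt pairs, (2) is the cone conjecture in dimension two over $\Fbar$.
The third theorem extends Sterk's finiteness theorem for curves on K3 surfaces
to all surfaces. It includes curves on which $K_X$ is positive.

\begin{Theorem}\label{curves}
Let $X$ be a smooth projective surface over $\Fbar$, and let $\alpha$, $\beta$
be integers. The numerical classes of curves $C$ with $C^2=\alpha$ and
$K_X\cdot C=\beta$ form finitely many orbits under $\Aut(X)$.
\end{Theorem}

In particular, up to automorphisms, $X$ has only finitely many $(-1)$-curves,
rulings and genus one fibrations.

The following examples, verified in Section~\ref{examples}, mark the limits of
these theorems.

\begin{Example}\label{sharp}
\begin{itemize}
\item[(1)] Let $k$ be an algebraically closed field which is not algebraic over
a finite field. There is a blow-up $X$ of $\bP^2_k$ at nine points of a smooth
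cubic for which the conclusions of all three theorems fail.
\item[(2)] Let $X=B\times B$, where $B$ is a smooth projective curve of genus
at least $2$ over $\Fbar$. Then $\Aut(X)$ has no rational polyhedral
fundamental domain on $\Nef(X)^+$, and the curves of negative self-intersection
form infinitely many orbits.
\end{itemize}
\end{Example}

\begin{Remark}
Our automorphisms come from counting: a surface over a finite field has only
finitely many images under projective embeddings of bounded degree.
The use of a finite ground field as a source of automorphisms of rational
surfaces is old; compare Harbourne~\cite{Ha} and Hirschowitz~\cite{Hi}.
Oguiso~\cite{Og} showed that automorphism groups of blown-up K3 surfaces behave
better over $\Fbar$ than over larger fields.
Our use of Dirichlet domains follows Sterk~\cite{St} and Looijenga~\cite{Lo}.

The method is confined to $\Fbar$. We do not settle the conjecture for klt
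surface pairs over larger fields of characteristic $p$.
\end{Remark}

\section{Preliminaries}\label{prel}

Let $X$ be a smooth projective surface over $\Fbar$.
Let $\Lambda\subset N^1(X)$ be the lattice of classes of divisors, and let
$\rho$ be its rank. We write $K=K_X$, $\Nef=\Nef(X)$ and $\cN=\cN(X)$.
Let $\cC$ be the component of $\{\xi\mid\xi^2>0\}$ containing the ample
classes. We call its elements \emph{positive}.

By the Hodge index theorem, two non-zero elements of $\cCb$ have positive
product unless they are proportional and isotropic.
A \emph{negative curve} is a curve $C$ with $C^2<0$. The class of any other
curve lies in $\cCb$. Hence a class in $\cCb$ is nef if it is non-negative on
all negative curves, and a rational positive class is ample if it is positive
on all negative curves.

Put
\[
\Gamma=\{g\in \mathrm{O}(\Lambda)\mid g\cC=\cC,\ gK=K\}.
\]
This group acts properly discontinuously on $\cC$.
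Choose a model $X_0$ of $X$ over a finite field $\bF_q$ such that every element
of $\Lambda$ is the class of a line bundle on $X_0$.
Let $G\subset\Gamma$ be the image of $\Aut(X_0/\bF_q)$.

Besides the classification of surfaces \cite{Ba}, \cite{BM}, we use the
following known results.

\begin{itemize}
\item[(F1)] (Matsusaka--Mumford~\cite{MM}; see also \cite{DF}.)
Given $X$ and integers $\alpha$, $\beta$, there is $m>0$ such that
$L^{\otimes m}$ is very ample for every ample line bundle $L$ with $L^2=\alpha$
and $K\cdot L=\beta$.
\item[(F2)] (Reduction theory, \cite[Chapter~II]{AMRT}.)
For a lattice of signature $(1,n)$, there is a rational polyhedral cone in the
closed positive cone whose translates, under the isometries preserving the
positive cone, cover the open positive cone.
\item[(F3)] (Nagata~\cite{Nag}.)
Let $e_0,\ldots,e_n$ ($n\ge 3$) be the standard basis of the Picard lattice of
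the blow-up of $\bP^2_\bC$ at $n$ very general points.
Let $W_n$ be generated by the permutations of $e_1,\ldots,e_n$ and the
reflection in $e_0-e_1-e_2-e_3$.
Each $we_i$ ($w\in W_n$, $i\ge 1$) is the class of a $(-1)$-curve.
In particular, the lattice inequality $we_i\cdot(e_0-e_1)\ge 0$ holds.
\item[(F4)] (Artin~\cite{Ar}; see also \cite{Ta}.)
Over $\Fbar$, normal surfaces are $\bQ$-factorial, and numerically trivial line
bundles on projective surfaces are torsion.
\end{itemize}

\begin{Definition}
Put
\[
\cR=\{r\in\Lambda\mid r^2<0,\ r^2+K\cdot r\ge -2\}.
\]
The hyperplanes $r^\perp$ with $r\in\cR$ are called \emph{walls}.
\end{Definition}

By adjunction, $\cR$ contains the class of every negative curve.
Unlike the set of negative curves, $\cR$ is always stable under $\Gamma$.

\begin{Lemma}\label{walls}
If $B\subset\cC$ is compact, then $r^\perp$ meets $B$ for only finitely many
$r\in\cR$.
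\end{Lemma}

\begin{proof}
Fix a Euclidean norm on $N^1(X)$. The intersection form is negative definite on
$h^\perp$ for each $h\in B$. By compactness there is $c>0$ with
$-r^2\ge c\|r\|^2$ whenever $r^\perp$ meets $B$.
For $r\in\cR$ this gives $c\|r\|^2\le 2+K\cdot r$, which bounds $\|r\|$.
\end{proof}

A \emph{ruling} of $X$ is a morphism onto a smooth curve with general fibre
$\bP^1$. Let $F$ be its fibre class and $\gamma$ the genus of its base.
Since $K\cdot F=-2$, adjunction shows that
\begin{equation}\label{fibre}
\begin{array}{l}
\mbox{a reducible fibre contains either two $(-1)$-curves}\\
\mbox{or a $(-1)$-curve of multiplicity at least $2$.}
\end{array}
\end{equation}
Contracting $n=\rho-2$ such curves in succession, we reach a $\bP^1$-bundle.
Let $e_1,\ldots,e_n$ be the total transforms of the contracted curves.
The classes $e_i$ and $F-e_i$ are effective.
Let $\sigma$ be the rational class, pulled back from the $\bP^1$-bundle, with
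$\sigma^2=0$ and $\sigma\cdot F=1$. Then
\begin{equation}\label{canonical}
K=-2\sigma+(2\gamma-2)F+\sum_{i=1}^n e_i .
\end{equation}
In particular $K^2=8-8\gamma-n$, so $\gamma$ depends only on $X$.

\begin{Lemma}\label{ruling}
\begin{itemize}
\item[(1)] A primitive nef class $F\in\Lambda$ with $F^2=0$ and $K\cdot F<0$ is
the fibre class of a ruling. In particular $K\cdot F=-2$.
\item[(2)] There is $s\ge 0$, depending only on $X$, such that every section
$C$ of every ruling satisfies $C^2\ge -s$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) By Riemann--Roch, $h^0(mF)\ge 2$ for large $m$.
The moving part of $|mF|$ is nef and orthogonal to $F$. So it is proportional
to $F$ and has no base points.
The general fibre $\Phi$ of the Stein factorization is integral
\cite[Chapter~7]{Ba}, with $\Phi^2=0$ and $K\cdot\Phi<0$.
Hence $\Phi\simeq\bP^1$. By Tsen's theorem there is a section, so $\Phi$ is
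primitive and $\Phi\equiv F$.

(2) If $-K$ is numerically equivalent to an effective divisor $D$, then every
curve not contained in $D$ has self-intersection at least $-2$, and we are
done. Suppose that there is no such $D$.
By (\ref{fibre}), we may choose all the contracted curves to be disjoint from
$C$. Then $\sigma=C-\frac12C^2F$, and (\ref{canonical}) becomes
\[
-K=2C+(2-2\gamma-n-C^2)F+\sum_{i=1}^n(F-e_i).
\]
The coefficient of $F$ must be negative. Thus $C^2>2-2\gamma-n$.
\end{proof}

The last lemma of this section is a variant of a result of
Looijenga~\cite{Lo}.

\begin{Lemma}\label{dirichlet}
Let $M$ be a convex cone generated by a subset of $\Lambda\cap\cCb$, and let
$G'\subset\Gamma$ be a subgroup preserving $M$.
Suppose that there is a rational polyhedral cone $\Pi_1\subset M$ such that
$G'\Pi_1$ contains every rational positive class of $M$.
Then $G'$ has a rational polyhedral fundamental domain $\Pi$ on $M$.
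If $M$ meets $\cC$, we may take
\[
\Pi=\{\xi\in\overline M\mid \xi\cdot x\le\xi\cdot gx\ \mbox{ for all } g\in G'\}
\]
for some $x\in M\cap\cC\cap\Lambda$.
\end{Lemma}

\begin{proof}
If $M$ does not meet $\cC$, it is zero or a rational ray, and we take $\Pi=M$.
Otherwise let $V$ be the span of $M$. The intersection form is non-degenerate
on $V$, and the interior of $M$ lies in $\cC$.
By proper discontinuity, there is $x\in M\cap\cC\cap\Lambda$ whose stabilizer
in $G'$ acts trivially on $V$. Put
\[
D=\{\xi\in M\mid \xi\cdot x\le\xi\cdot gx\ \mbox{ for all } g\in G'\}.
\]

Write an element of $M$ as $\xi=\sum\lambda_ih_i$ with $\lambda_i>0$ and
$h_i\in\Lambda\cap\cCb$. The numbers $h_i\cdot gx$ are non-negative integers,
so $g\mapsto\xi\cdot gx$ attains a minimum. Hence $M=G'D$.
As $G'$ is countable and $D$ is convex, $D$ has interior points in $V$.

Suppose that an interior point of $D$ lies in $gD$. The linear form
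$\xi\mapsto\xi\cdot(gx-x)$ vanishes at this point and is non-negative on $D$,
so it vanishes on $V$. Hence $gx=x$, and $g$ acts trivially on $V$.
Thus $D$ is a fundamental domain.

Now let $h_1,\ldots,h_l\in\Lambda$ generate $\Pi_1$. By Dickson's lemma, the
set
\[
\{(h_1\cdot gx,\ldots,h_l\cdot gx)\mid g\in G'\}\subset\bZ_{\ge0}^l
\]
has finitely many minimal elements, given by $g_1,\ldots,g_e$, say.
For $\xi\in\Pi_1$, the minimum of $\xi\cdot gx$ is attained at some $g_j$.
So the cones $\Pi_1\cap g_jD$ are rational polyhedral and cover $\Pi_1$. Put
\[
\Pi=\sum_{j=1}^e g_j^{-1}(\Pi_1\cap g_jD)\subset D .
\]
Then $G'\Pi\supset G'\Pi_1$. A rational interior point of $D$ is positive, so
it lies in some $g\Pi\subset gD$. By the preceding paragraph it lies in $\Pi$.
Since $\Pi$ is closed, we get $D=\Pi$.

Finally, the set in the statement is convex and contains $D$.
Its interior lies in the interior of $M$, hence in $D$.
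So this set also equals $\Pi$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

We keep the notation of Section~\ref{prel}.
The automorphisms in all three theorems are provided by the following lemma.

\begin{Lemma}\label{count}
Let $B\subset\cC$ be compact. There is a finite set $T\subset\Gamma$ such that
every $g\in\Gamma$ with $gB\cap\Nef\ne\emptyset$ lies in $GT$.
\end{Lemma}

\begin{proof}
We first show that the ample classes $H\in\Lambda$ with given $H^2=\alpha$ and
$K\cdot H=\beta$ form finitely many $G$-orbits.
Take $m$ as in (F1), and represent $H$ by a line bundle on $X_0$.
Its $m$th power embeds $X_0$ in $\bP^N_{\bF_q}$ as a non-degenerate surface of
degree $\delta=m^2\alpha$. Therefore $N\le\delta+1$.
A variety of degree $\delta$ is determined by the space of forms of degree
$\delta$ vanishing on it. In our case this space is defined over $\bF_q$.
So only finitely many surfaces occur as images.
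If the embeddings $\iota_1$, $\iota_2$ attached to $H_1$, $H_2$ have the same
image, then $\iota_1^{-1}\iota_2$ is an automorphism of $X_0$ carrying $H_2$ to
$H_1$. This proves the assertion.

Next choose an open convex set $U\supset B$ with compact closure in $\cC$.
By Lemma~\ref{walls}, the walls cut $U$ into finitely many open convex
chambers. For each chamber, fix an element of $\Lambda$ having a positive
multiple in it. Let $S$ be the finite set so obtained.

Suppose that $gB$ meets $\Nef$. Then $gU$ meets the open ample cone, and so
does $gU'$ for some chamber $U'$. Since $\cR$ is $\Gamma$-stable, no wall meets
$gU'$. Hence every class in $gU'$ is positive on every negative curve.
Consequently $gh$ is ample for some $h\in S$.

For each $h\in S$, the ample classes in $\Gamma h$ form finitely many
$G$-orbits by the first paragraph. The stabilizer of $h$ in $\Gamma$ is finite.
Thus $g$ lies in one of finitely many cosets of $G$.
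\end{proof}

\noindent
\textit{Proof of Theorem~\ref{cone}.}
We first place $\cN$ inside the $\Gamma$-translates of a single cone.

\begin{Claim}\label{cover}
\begin{itemize}
\item[(1)] $\cN$ is the closure of $\cN^+$.
\item[(2)] There is a rational polyhedral cone $P\subset\cCb$, on which
$K\le 0$, such that $\Gamma P$ contains every rational positive class of $\cN$.
\end{itemize}
\end{Claim}

The surface $X$ is $\bP^2$, or has a ruling, or has a birational morphism onto
a smooth surface with nef canonical class.
In the first two cases some ample class has negative product with $K$.
So $\cN$ has interior points in $N^1(X)$, and (1) holds.
We treat the remaining assertions in three cases.

\medskip\noindent
[I] Suppose that $\mu:X\to Y$ is birational and $K_Y$ is nef.
Write $K=\mu^*K_Y+E$, where $E$ is effective and its support is the exceptional
locus. Every $\xi\in\cN$ is orthogonal to $\mu^*K_Y$ and to all exceptional
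curves.
If $K_Y\not\equiv0$, then $\cN$ is zero or a rational isotropic ray, and we
take $P=\{0\}$.
If $K_Y\equiv0$, then $\cN=\mu^*\Nef(Y)$, which gives (1).
Every isometry of the lattice of $Y$ preserving its positive cone extends to an
element of $\Gamma$ fixing the exceptional classes. So (2) follows from (F2).

\medskip\noindent
[II] Suppose that $X$ has a ruling with $\gamma\ge1$.
Let $P$ be the cone of classes $\xi=a\sigma+bF-\sum m_ie_i$ satisfying
\[
a\ge 0,\qquad 0\le m_i\le a,\qquad 2b\ge(2\gamma-2)a+\sum m_i .
\]
By (\ref{canonical}), the last inequality says that $K\cdot\xi\le0$.
The others hold for every nef class. Hence $\cN\subset P$.
For $\xi\in P$ we have
\begin{equation}\label{square}
\xi^2=2ab-\sum m_i^2\ \ge\ (2\gamma-2)a^2+\sum m_i(a-m_i)\ \ge\ 0 .
\end{equation}
Moreover $\xi\cdot(\sigma+F)=a+b\ge0$ and $\sigma+F\in\cC$.
So $P\subset\cCb$.

\medskip\noindent
[III] Suppose that $X$ is rational.
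If $\rho\le3$, then $X$ is toric, and we take $P=\cN$.
Let $n=\rho-1\ge3$. After an elementary transformation if necessary, $X$ has a
birational morphism onto a Hirzebruch surface of odd invariant.
Hence $\Lambda$ has an orthogonal basis $e_0,\ldots,e_n$ with $e_0\in\cC$,
$e_0^2=1$, $e_i^2=-1$ for $i\ge1$, and
\[
K=-3e_0+e_1+\cdots+e_n ,
\]
such that $F=e_0-e_1$ is the fibre class of a ruling.
The group $W_n$ of (F3) is a subgroup of $\Gamma$.

Let $w\in W_n$ and $i\ge1$. We have $\chi(we_i)=1$, and
$(K-we_i)\cdot F<0$ by (F3). So $we_i$ is effective.

Take a non-zero $\xi\in\cN\cap\Lambda$. Choose $w\in W_n$ minimizing the
positive integer $d=w\xi\cdot e_0$, and write $w\xi=de_0-\sum m_ie_i$.
Then $m_i=\xi\cdot w^{-1}e_i\ge0$. After a permutation, we obtain
\begin{equation}\label{standard}
m_1\ge\cdots\ge m_n\ge0,\qquad d\ge m_1+m_2+m_3,\qquad 3d\ge\sum m_i .
\end{equation}
Here the second condition follows from the minimality of $d$, and the third
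says that $K\cdot\xi\le0$.
Let $P$ be the cone defined by (\ref{standard}). On $P$ we have
\[
d^2-\sum m_i^2\ \ge\ d^2-m_1^2-m_2^2-m_3(3d-m_1-m_2).
\]
The right side increases with $d$ for $d\ge m_1+m_2+m_3$.
At $d=m_1+m_2+m_3$ it equals $2(m_1m_2-m_3^2)\ge0$.
Thus $P\subset\cCb$, and Claim~\ref{cover} is proved.

\medskip

The cone $P$ may contain isotropic rays, so Lemma~\ref{count} does not apply to
it directly. We deal with these rays by the next lemma, whose proof is
postponed until the end of the present proof.

\begin{Lemma}\label{cusp}
Let $F\in\Lambda\cap\cCb$ be a non-zero isotropic class, and put
$\kappa=K\cdot F$. Let $Q\subset\cC$ be compact, and let $s\ge0$.
There is an integer $t_0>0$ with the following property.
Suppose that $r\in\cR$, that $a=r\cdot F\ne0$, and that
\[
a(a+\kappa)\ge0\qquad\mbox{or}\qquad r^2\ge-s .
\]
Then, for all $h\in Q$ and $t\ge t_0$, the number $(h+tF)\cdot r$ is non-zero
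and has the sign of $a$.
\end{Lemma}

\begin{Claim}\label{finite}
Let $P$ be as in Claim~\ref{cover}.
For each $g\in\Gamma$, the cone $gP\cap\Nef$ is rational polyhedral.
There is a finite set $T\subset\Gamma$ such that $g\in GT$ whenever this cone
meets $\cC$.
\end{Claim}

A barycentric subdivision writes $P$ as a finite union of rational polyhedral
cones, each having at most one isotropic generator.
It suffices to prove the claim for each of them.
It is trivial for the zero cone and for an isotropic ray.
If there is no isotropic generator, it follows from Lemmas~\ref{walls} and
\ref{count}. So we may assume that
\[
P=\bRo F+\bRo Q ,
\]
where $F\in\Lambda$ is primitive and isotropic, $\kappa=K\cdot F\le0$, and
$Q\subset\cC$ is a rational polytope.
Take $s$ from Lemma~\ref{ruling}~(2), and then $t_0$ from Lemma~\ref{cusp}.
We assert that, for $g\in\Gamma$, $h\in Q$ and $t\ge t_0$,
\begin{equation}\label{descend}
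g(h+tF)\in\Nef\quad\Longrightarrow\quad
gF\in\Nef\ \mbox{ and }\ g(h+t_0F)\in\Nef .
\end{equation}

Suppose that $g(h+tF)$ is nef. Let $C$ be a negative curve.
Put $r=g^{-1}C\in\cR$ and $a=r\cdot F$.
If $a<0$, then $a(a+\kappa)>0$, and Lemma~\ref{cusp} gives
$g(h+tF)\cdot C<0$, a contradiction.
Thus $gF$ is nef, and $\kappa$ is $0$ or $-2$ by Lemma~\ref{ruling}~(1).
If $a=0$, then
\[
(h+t_0F)\cdot r=(h+tF)\cdot r\ge0 .
\]
If $a>0$, then either $a+\kappa\ge0$, or $a=1$ and $\kappa=-2$.
In the latter case $C$ is a section of a ruling, so $r^2\ge-s$.
In both cases Lemma~\ref{cusp} gives $(h+t_0F)\cdot r>0$.
This proves (\ref{descend}).

Put $B=Q+[0,t_0]F$. This is a rational polytope in $\cC$.
By Lemma~\ref{walls}, the cone $g(\bRo B)\cap\Nef$ is rational polyhedral.
By (\ref{descend}), the cone $gP\cap\Nef$ is generated by it, together with
$gF$ when $gF$ is nef.
Also by (\ref{descend}), if $gP\cap\Nef$ meets $\cC$, then $gB$ meets $\Nef$.
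Now Lemma~\ref{count} supplies $T$, and Claim~\ref{finite} is proved.

\medskip

Put $\Pi_1=\sum_{g\in T}(gP\cap\Nef)$.
This is a rational polyhedral cone contained in $\cN^+$.
By the two claims,
\begin{equation}\label{covering}
\mbox{$G\Pi_1$ contains every rational positive class of $\cN$.}
\end{equation}
The image of $\Aut(X)$ in $\Gamma$ contains $G$ and preserves $\cN^+$.
The theorem follows from Lemma~\ref{dirichlet}.
\qed

\medskip\noindent
\textit{Proof of Lemma~\ref{cusp}.}
The function $t\mapsto(h+tF)\cdot r$ is affine with slope $a$.
So it suffices to bound its non-negative zeros, uniformly in $h$ and $r$.

Suppose that $t\ge0$ and that $\eta=h+tF$ is orthogonal to $r$.
For $u\in\eta^\perp$, write $|u|=\sqrt{-u^2}$.
Put $\phi=h\cdot F$. On $Q$, both $\phi$ and $h^2$ lie between positive
constants. The vector $u=F-(\phi/\eta^2)\eta$ lies in $\eta^\perp$, and
satisfies $|u|^2=\phi^2/\eta^2$ and $u\cdot r=a$.
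The Cauchy--Schwarz inequality gives
\begin{equation}\label{cauchy}
|r|^2\ \ge\ \frac{a^2\eta^2}{\phi^2}\ =\ \frac{a^2h^2}{\phi^2}+\frac{2a^2t}{\phi}.
\end{equation}
Since $a^2\ge1$, a bound for $|r|$ gives a bound for $t$.
This settles the case $r^2\ge-s$.

Assume that $a(a+\kappa)\ge0$. Write
\[
K=\frac{\kappa}{\phi}\,h+bF+w,\qquad w\cdot h=w\cdot F=0 .
\]
Here $b$ and $w$ depend only on $h$, and continuously, so they are bounded.
Note that $w\in\eta^\perp$. Since $h\cdot r=-ta$, we have
\[
K\cdot r=-\frac{\kappa at}{\phi}+ba+w\cdot r .
\]
The first term is at most $a^2t/\phi$, which is at most $|r|^2/2$ by
(\ref{cauchy}).
By (\ref{cauchy}) and the Cauchy--Schwarz inequality, the other two terms have
sum at most $c|r|$, where $c$ depends only on $F$ and $Q$.
As $r\in\cR$, we obtain
\[
|r|^2\le 2+K\cdot r\le 2+\tfrac12|r|^2+c|r| .
\]
Hence $|r|$ is bounded.
\qed

\medskip\noindent
\textit{Proof of Theorem~\ref{pairs}.}
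Let $\mu:Y\to X$ be the minimal resolution, with exceptional curves
$E_1,\ldots,E_l$. We have $K_Y=\mu^*K_X-E$ with $E\ge0$.
So $-K_Y$ is pseudo-effective in both (1) and (2), and $\cN(Y)=\Nef(Y)$.
By (F4), pull-back identifies $N^1(X)$ with the orthogonal complement of the
$E_i$, and $\Nef(X)$ with a face of $\Nef(Y)$. Put $M=\Nef(X)^+$.

We apply the preceding results to $Y$. We choose $\bF_q$ so that $\mu$, the
$E_i$ and, in (2), the components of $\Delta$ are defined over it.
Let $A=\Aut(Y_0/\bF_q)$, and let $A'\subset A$ be the stabilizer of the set
$\{E_1,\ldots,E_l\}$. Elements of $A'$ descend to $X$, and all automorphisms of
$X$ lift to $Y$.

Let $\xi\in M$ be rational and positive. By (\ref{covering}), we have
$\xi\in g\Pi_1$ for some $g\in A$.
Each curve $g^{-1}E_i$ is non-negative on $\Pi_1$ and vanishes at $g^{-1}\xi$.
So it vanishes on the smallest face of $\Pi_1$ containing $g^{-1}\xi$.
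There are finitely many faces, and a face containing a positive class is
orthogonal to only finitely many curves.
Hence there are finitely many possibilities for the set
$g^{-1}\{E_1,\ldots,E_l\}$. In other words, $g$ lies in one of finitely many
cosets $A'g_1,\ldots,A'g_e$. Put
\[
\Pi_2=\sum_{j=1}^e\bigl(g_j\Pi_1\cap N^1(X)\bigr)\subset M .
\]
Then $A'\Pi_2$ contains all rational positive classes of $M$.
Lemma~\ref{dirichlet}, applied to the image of $\Aut(X)$, proves (1).

We turn to (2). For $g\in A'$ we have $g\Delta\equiv-K_X$.
So the components of $g\Delta$ have bounded degree in a fixed projective
embedding of $X$. They are defined over $\bF_q$, so there are finitely many of
them, as in the proof of Lemma~\ref{count}.
Thus the stabilizer of $\Delta$ has finite index in $A'$.
After replacing $\Pi_2$ by a sum of finitely many translates, we can apply
Lemma~\ref{dirichlet} to the image of $\Aut(X,\Delta)$.

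It remains to show that $\Nef^e(X)=M$.
A nef effective divisor $\sum c_iC_i$ lies in the cone
\[
\Bigl\{\sum x_iC_i\ \Big|\ x_i\ge0,\ \
\Bigl(\sum x_iC_i\Bigr)\cdot C_j\ge0\ \mbox{ for all } j\Bigr\},
\]
which is rational polyhedral and consists of nef classes.
So $\Nef^e(X)\subset M$.

Conversely, it suffices to show that a non-zero rational nef class $\xi$ on $Y$
is the class of an effective $\bR$-divisor.
Note that $-K_Y\equiv\Delta_Y$, where $\Delta_Y=\mu^*\Delta+E\ge0$.
Riemann--Roch gives the assertion unless $\xi^2=K_Y\cdot\xi=0$ and
$\chi(\oo_Y)\le0$.
In that case $Y$ is abelian, bielliptic, quasi-bielliptic, or ruled with
$\gamma\ge1$ \cite{BM}.

If $Y$ is abelian, let $L$ be a line bundle representing a multiple of $\xi$.
Since $L^2=0$, the translations preserving $L$ contain an elliptic curve, and
$L$ has degree $0$ on it \cite{Mu}. This curve is proportional to $\xi$.
If $Y$ is bielliptic or quasi-bielliptic, the two isotropic rays of $N^1(Y)$
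are spanned by fibres of fibrations \cite{BM}.

Let $Y$ be ruled, and write $\xi=a\sigma+bF-\sum m_ie_i$.
We have $a>0$, because $K_Y\cdot F\ne0$.
By (\ref{fibre}), at each step we may contract a curve on which the
push-forward of $\xi$ has degree at most $a/2$. Then $0\le m_i\le a/2$.
Since $\xi^2=0$, (\ref{square}) gives $\gamma=1$, $m_i=0$ and $b=0$.
Thus $\xi$ is a positive multiple of the pull-back of the anticanonical class
of the $\bP^1$-bundle. That class is represented by the push-forward of
$\Delta_Y$.
\qed

\medskip\noindent
\textit{Proof of Theorem~\ref{curves}.}
We first choose a nef class $x\in\Lambda\cap\cC$ with the following property:
\begin{equation}\label{rational}
\begin{array}{l}
\mbox{if $\eta\in\cN$ is isotropic and $\eta\cdot x\le\eta\cdot gx$ for all $g\in G$,}\\
\mbox{then $\eta$ is a multiple of a rational class.}
\end{array}
\end{equation}
If $\cN$ does not meet $\cC$, then it is zero or a rational ray by
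Claim~\ref{cover}~(1), and any ample class will do.
Otherwise, by (\ref{covering}), Lemma~\ref{dirichlet} applies to $G$ and
$\cN^+$, and we take the class $x$ given there.
By Claim~\ref{cover}~(1), any $\eta$ as in (\ref{rational}) lies in the
rational polyhedral cone $\Pi\subset\cCb$. Being isotropic, it is a multiple of
a generator.

Suppose that there are curves $C_1,C_2,\ldots$ with $C_j^2=\alpha$ and
$K\cdot C_j=\beta$, whose classes lie in distinct $G$-orbits.
Choose each $C_j$ so that $d_j=x\cdot C_j$ is minimal in its orbit.
Since $x^\perp$ is negative definite, $d_j\to\infty$ and the classes $C_j/d_j$
are bounded. After passing to a subsequence, they converge to a class $\eta$
with
\[
x\cdot\eta=1,\qquad \eta^2=0,\qquad K\cdot\eta=0 .
\]
It is nef, because the curves $C_j$ are distinct.
By the minimality of the $d_j$, we can apply (\ref{rational}).
So $\eta$ is a positive multiple of a nef class $F\in\Lambda$ with
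$F^2=K\cdot F=0$. Put $a_j=F\cdot C_j$. Then
\begin{equation}\label{limit}
a_j/d_j\longrightarrow 0 .
\end{equation}

Only finitely many $a_j$ vanish. Indeed, $a_j=0$ forces $\alpha\le0$.
If $\alpha<0$, such curves have only finitely many images in the negative
definite lattice $(\Lambda\cap F^\perp)/(\Lambda\cap\bR F)$.
Two distinct curves cannot have the same image, since their product would be
$\alpha<0$.
If $\alpha=0$, such curves are disjoint and numerically proportional.
By (F4), multiples of two of them span a pencil without base points.
All of them are then supports of fibres of one fibration, whose general fibre
is integral. So they have only finitely many classes.

We may therefore assume that $a_j\ge1$ for all $j$.
Put $t=|\alpha|+1$ and
\[
\xi_j=\frac{1}{a_j}C_j+tF .
\]
We have $\xi_j\cdot C_j=\alpha/a_j+ta_j>0$, so $\xi_j$ is nef. It lies in
\[
\Sigma=\{\xi\in\cC\mid \xi\cdot F=1,\ \ 1\le\xi^2\le3t,\ \ |K\cdot\xi|\le|\beta|\}.
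\]

Let $\Gamma_F$ be the stabilizer of $F$ in $\Gamma$.
We show that $\Sigma\subset\Gamma_FB$ for a compact set $B\subset\cC$.
For $v\in2\Lambda$ with $v\cdot F=v\cdot K=0$, the Eichler transvection
\[
\xi\longmapsto\xi+(\xi\cdot F)v-
\Bigl(\xi\cdot v+\tfrac12v^2(\xi\cdot F)\Bigr)F
\]
belongs to $\Gamma_F$. On the affine space $\{\xi\mid\xi\cdot F=1\}/\bR F$ it
acts as translation by $v$.
The function $K\cdot\xi$ is well defined and affine on this space, and these
translations form a full lattice in the kernel of its linear part.
Hence the region $|K\cdot\xi|\le|\beta|$ is compact modulo the translations.
The value of $\xi^2$ determines the remaining coordinate along $F$.
This gives $B$.

Write $\xi_j=g_j\zeta_j$ with $g_j\in\Gamma_F$ and $\zeta_j\in B$.
By Lemma~\ref{count}, after passing to a subsequence we have $g_j=g_j'\tau$,
with $g_j'\in G$ and a fixed $\tau\in\Gamma$. Since $g_jF=F$, we get
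\[(g_j')^{-1}C_j=a_j\,\tau(\zeta_j-tF).
\]
By minimality, $d_j\le x\cdot(g_j')^{-1}C_j\le ca_j$ for a constant $c$.
This contradicts (\ref{limit}).
\qed

\section{Examples}\label{examples}

We verify Example~\ref{sharp}. One observation serves for both parts.
If a finite group has a rational polyhedral fundamental domain on $\Nef(X)^+$,
then $\Nef(X)$ is polyhedral. In that case $X$ has only finitely many negative
curves, since each of them spans an extremal ray of the dual cone.

\medskip\noindent
[I] Let $k$ be as in Example~\ref{sharp}~(1). Take a smooth plane cubic with a
flex as origin. Its group of $k$-points has infinite rank \cite{FJ}, so we can
choose nine $\bZ$-linearly independent points on it.
Let $X$ be their blow-up, and let $C\in|-K_X|$ be the proper transform of the
cubic. The pair $(X,C)$ is log canonical, and $\cN(X)=\Nef(X)$.

By independence, the restriction map
\[
\{D\in\Pic(X)\mid K_X\cdot D=0\}\longrightarrow\Pic^0(C)
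\]
is injective. Hence $C$ is the only curve orthogonal to $K_X$, and $\Aut(X)$
preserves it. A subgroup of finite index acts trivially on $\Pic^0(C)$, and
therefore on $K_X^\perp$.
As $K_X^2=0$, an isometry fixing $K_X^\perp$ pointwise has the form
$\xi\mapsto\xi+c(K_X\cdot\xi)K_X$, and comparing squares gives $c=0$.
Thus $\Aut(X)$ acts on $N^1(X)$ through a finite group.

Each class $e$ in the infinite orbit $W_9e_1$ is effective, as in case [III] of
Claim~\ref{cover}. Since $C\cdot e=1$, we can write $e=e'+mC$, where $e'$ is a
curve and $m\ge0$. Then $(e')^2=-1-2m$ and $K_X\cdot e'=-1$.
Adjunction gives $m=0$. So $X$ has infinitely many $(-1)$-curves, and the
conclusions of all three theorems fail.

\medskip\noindent
[II] Let $B$ be a smooth projective curve of genus $\gamma\ge2$ defined over
$\bF_q$, and let $X=B\times B$ over $\Fbar$.
This surface is of general type, so $\Aut(X)$ is finite.
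The graph of the $q^n$-power Frobenius morphism of $B$ is a curve of
self-intersection $q^n(2-2\gamma)$.
These are infinitely many negative curves, which proves
Example~\ref{sharp}~(2).

\end{document}
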